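\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sg}{\mathcal{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title[Spin curves and the expected codimension]{Components of moduli spaces of
spin curves with the expected codimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Benzo showed that the locus $\Sg^r_g$ of spin curves $(C,L)$ of genus $g$ with
$h^0(L)\geq r+1$ and $h^0(L)\equiv r+1 \pmod 2$ has a component of the expected
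codimension $\binom{r+1}{2}$ as soon as $r\geq2$ and
$g\geq\lfloor\frac{r^2+10r+1}{4}\rfloor$. We give a short proof, valid in the
larger range $g\geq\lfloor\frac{r^2+8r+3}{4}\rfloor$. It consists in adding
handles to a hyperelliptic curve at pairs of points which form a rectangular
grid in $\mathrm{Sym}^2\,\PP^1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A spin curve is a pair $(C,L)$ formed by a smooth projective curve and a line
bundle with $L^2\cong\omega_C$. Let $\Sg_g$ be the moduli space of spin curves of
genus $g$. The parity of $h^0(L)$ is locally constant on $\Sg_g$ (see \cite{MU}),
and the jumps of $h^0(L)$ are recorded by the loci
$$\Sg^r_g:=\left\{(C,L)\in\Sg_g : h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \
(\mathrm{mod}\ 2)\right\}.$$
By a theorem of Harris \cite{HA}, no component of $\Sg^r_g$ has codimension
greater than $\binom{r+1}{2}$, the \emph{expected codimension}.

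\begin{prob}
Given $r$, for which $g$ is Harris' bound attained by a component of $\Sg^r_g$?
\end{prob}

Small values of $r$ were studied by Teixidor \cite{TEI} and by Farkas \cite{FA},
who also showed that a positive answer in one genus gives a positive answer in
all higher genera. Benzo settled the range $g\geq\binom{r+2}{2}$ in \cite{BE1},
as conjectured by Farkas, and then obtained the following result.

\begin{teo}[{\cite[Theorem 1.3]{BE2}}]\label{benzo}
If $r\geq2$ and $g\geq\lfloor\frac{r^2+10r+1}{4}\rfloor$, then some irreducible
component of $\Sg^r_g$ has the expected codimension.
\end{teo}

The proof in \cite{BE2}, the only one we are aware of, is an induction on $r$ in
which an elliptic normal curve is attached to a half-canonical curve along an
exceptional secant space. The secant spaces have to be carried through the
induction, and the union has to be smoothed in $\PP^{r+1}$ although its normal
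bundle has large $H^1$. In this paper we give a direct construction, which needs
no induction on $r$ and no Hilbert schemes, and which lowers the bound by
$\lfloor r/2\rfloor$.

\begin{teo}\label{main}
Let $r\geq2$ and $g\geq g_0(r):=\lfloor\frac{r^2+8r+3}{4}\rfloor$. Then $\Sg^r_g$
has an irreducible component of codimension $\binom{r+1}{2}$ in $\Sg_g$. If
$r\geq3$ or $(r,g)=(2,6)$, the component can be chosen so that $L$ is very ample
at its general point $(C,L)$.
\end{teo}

Very ampleness is also part of the final theorem of \cite{BE2}, where it is
stated for all $r\geq 2$. For $r=2$, however, it can only hold in genus $6$ (see
Remark \ref{plane}).

The idea is the following. It suffices to find one spin curve with $h^0(L)=r+1$
whose Gaussian map $\Psi_L:\wedge^2H^0(L)\to H^0(\omega_C^2)$ is injective. Start
from any $(C,L)$ with $h^0(L)=r+1$, regard the elements of $\ker\Psi_L$ as
sections on $C\times C$, and join some pairs of points $p_j,q_j\in C$ by thin
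handles. A residue computation and the implicit function theorem give the curve
we want, provided that the points $(p_j,q_j)$ have the Cayley--Bacharach property
for $\ker\Psi_L$ and that no nonzero element of $\ker\Psi_L$ is singular at all
of them (Lemma \ref{smoothing}). When $C$ is hyperelliptic of genus $2r+1$ and
$L=rg^1_2$, the kernel is the space of polynomials of degree at most $r-3$ in two
variables, and a grid of about $\frac r2\times\frac r2$ points satisfies both
conditions.

The tools have well-known sources. The skew-symmetric form in Section
\ref{technical} is a version of the construction of Mumford \cite{MU} and Harris
\cite{HA}, and its derivative along deformations of a smooth curve is Nagaraj's
computation \cite{NAG}. The degenerate fibres are Cornalba's stable spin curves
\cite{COR}; Ballico \cite{BA} studied loci of expected codimension among those
which, like ours, have all their nodes blown up. Expansions in the parameter of a
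handle go back to Fay \cite{FAY} and Yamada \cite{YA}, and were worked out for the
Szeg\H{o} kernel by Tuite and Zuevsky \cite{TZ}. The strategy of exhibiting one
injective Gaussian map and then raising the genus is that of \cite{FA}, also
followed in \cite{BE1,BE2}. What we add is the criterion of Lemma \ref{smoothing}
and its application to grids.

The ground field is $\CC$. Families of curves are proper, flat and complex
analytic. We use Grauert's theorem in the following form: if a line bundle on a
family over a polydisc has constant $h^0$ on the fibres, then its direct image is
locally free and commutes with base change.

\section{Preliminary results}

\subsection{The Gaussian map of a spin curve}
Let $(C,L)$ be a spin curve of genus at least $2$, with a fixed isomorphism
$L^2\cong\omega_C$, and set $V:=H^0(L)$. For a local coordinate $x$ we denote by
$\sqrt{dx}$ a frame of $L$ with square $dx$, and we use it to write sections as
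functions. Elements of $V\otimes V$ are sections of $L\boxtimes L$ on $C\times C$;
for instance $(f\wedge h)(x,y)=f(x)h(y)-h(x)f(y)$. The \emph{Gaussian map} is
$$\Psi_L:\wedge^2V\to H^0(\omega_C^2),\qquad f\wedge h\mapsto(fh'-f'h)\,dx^2,$$
that is, $\Psi_L(\kappa)=(\partial_y\kappa)(x,x)\,dx^2$. We quote two results on
spin curves.

\begin{teo}\label{hn}
\mbox{}
\begin{itemize}
\item[$(i)$] \emph{(\cite[Theorem 1.10]{HA})} Every irreducible component of
$\Sg^r_g$ has codimension at most $\binom{r+1}{2}$ in $\Sg_g$.
\item[$(ii)$] \emph{(\cite[Theorem 1]{NAG})} Let $h^0(L)=r+1$. The tangent space
to $\Sg^r_g$ at $(C,L)$, i.e.\ the space of first order deformations of the spin
curve to which all sections of $L$ extend, is the annihilator of $\im\Psi_L$ in
$H^1(T_C)=H^0(\omega_C^2)^\vee$.
\end{itemize}
\end{teo}

We will be looking for spin curves with the property
$$(*)_r\qquad h^0(L)=r+1\ \text{ and }\ \Psi_L\text{ is injective}.$$
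At such a point the tangent space in $(ii)$ has codimension $\binom{r+1}{2}$.
Together with $(i)$, this gives the criterion used in \cite[Section 3]{FA}:

\begin{cor}\label{criterion}
A spin curve of genus $g$ satisfying $(*)_r$ lies on a component of $\Sg^r_g$ of
the expected codimension.
\end{cor}

\subsection{Grids in the plane}
For $r\geq3$ set $a:=\lfloor\frac{r-1}{2}\rfloor$ and $b:=r-a$, so that
\begin{equation}\label{ab}
1\leq a\leq b,\qquad 2a>r-3,\qquad 2r+1+ab=g_0(r).
\end{equation}
We call a function or a section \emph{singular} at a point if it vanishes there
together with its first derivatives. Part $(i)$ of the next lemma is an
elementary case of the Cayley--Bacharach theorem (see \cite{EGH}).

\begin{lem}\label{grid}
Let $Z=A\times B\subset\CC^2$, where $|A|=a$ and $|B|=b$.
\begin{itemize}
\item[$(i)$] There are nonzero constants $c_z$ such that
$\sum_{z\in Z}c_zP(z)=0$ for every polynomial $P$ of degree at most $r-3$.
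\item[$(ii)$] A polynomial of degree at most $r-3$ which is singular at all
points of $Z$ is zero.
\item[$(iii)$] Every function on $Z$ is the restriction of a polynomial of degree
at most $r-2$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ For $\lambda\in A$ let
$c'_\lambda:=\prod_{\nu\in A\smallsetminus\{\lambda\}}(\lambda-\nu)^{-1}$. By
Lagrange interpolation, $\sum_\lambda c'_\lambda\lambda^i=0$ for
$0\leq i\leq a-2$. Define $c''_\mu$ for $\mu\in B$ in the same way, and take
$c_{(\lambda,\mu)}:=c'_\lambda c''_\mu$. A monomial $\lambda^i\mu^k$ with
$i+k\leq a+b-3$ has $i\leq a-2$ or $k\leq b-2$, so its weighted sum over $Z$
vanishes.

$(ii)$ On each of the $r$ horizontal and vertical lines of the grid the
polynomial has at least $2a>r-3$ zeros, counted with multiplicity. Hence it
vanishes on $r$ distinct lines, and it is zero.

$(iii)$ Use products of Lagrange polynomials, which have degree
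$(a-1)+(b-1)=r-2$.
\end{proof}

\section{A technical lemma for the proof of the main result}\label{technical}

Let $(C,L)$ be a spin curve of genus at least $2$ with $h^0(L)=r+1$, and let
$p_1,q_1,\dots,p_\delta,q_\delta$ be distinct points of $C$. Form the nodal curve
$$X:=C\cup R_1\cup\dots\cup R_\delta,$$
where $R_j\cong\PP^1$ has coordinates $[\alpha:\beta]$ and is attached by
$[1:0]=p_j$ and $[0:1]=q_j$. Choose local coordinates $x$ at $p_j$ and $y$ at
$q_j$, and glue $L$ to the bundles $\OO_{R_j}(1)$ by $\alpha=\sqrt{dx}$ and
$\beta=\sqrt{dy}$, obtaining a line bundle $L_X$. Each $f\in V$ extends uniquely
to $R_j$, as $f(p_j)\alpha+f(q_j)\beta$. Thus $H^0(L_X)=V$.

\begin{lem}\label{smoothing}
Assume that
\begin{itemize}
\item[$(a)$] there are nonzero constants $c_1,\dots,c_\delta$ such that
$\sum_jc_j\,\kappa(p_j,q_j)=0$ for all $\kappa\in\ker\Psi_L$;
\item[$(b)$] no nonzero $\kappa\in\ker\Psi_L$ is singular at all the points
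$(p_j,q_j)\in C\times C$.
\end{itemize}
Then $(X,L_X)$ is the central fibre of a family of curves with a line bundle over
a disc, whose other fibres are smooth spin curves of genus $g(C)+\delta$
satisfying $(*)_r$. In particular, all sections of $L_X$ extend to the family.
\end{lem}

Conditions $(a)$ and $(b)$ do not depend on the choice of coordinates and frames.

\begin{proof}
Choose points $w_1,\dots,w_m\in C$ such that no nonzero quadratic differential
vanishes at all of them, and a divisor $D=d_0+\dots+d_r$ with $H^0(L(-D))=0$. We
may take the $p_j,q_j,w_i,d_k$ all distinct, and the centres of coordinate discs
of radius $2$ with disjoint closures.

\smallskip
\emph{Step 1: the family.} Let $T$ be a small polydisc centred at $0$, with
coordinates
$$\tau=(u,t,v),\qquad u=(u_i)_{i\leq m},\quad t=(t_j)_{j\leq\delta},\quad
v=(x_j,y_j)_{j\leq\delta}.$$
The parameters $u$ will deform $C$, the parameters $t$ will open the handles, and
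the parameters $v$ will move their ends. Remove from $C$ the closed discs of
radius $1$ around the $w_i,p_j,q_j$, and fill the holes as follows.

At $w_i$, the map $\zeta=x+2u_i/x$ embeds the annulus $1<|x|<2$ in the
$\zeta$-plane. Use it to glue in the domain bounded by the image of $|x|=2$, and
extend $L$ by means of the frame $\sqrt{d\zeta}=(1-2u_i/x^2)^{1/2}\sqrt{dx}$. This
is a Schiffer variation; for $u_i=0$ it restores the disc.

At $p_j$ and $q_j$ glue in, along the annuli $1<|x|<2$ and $1<|y|<2$, the curve
\begin{equation}\label{neck}
(x-x_j)\beta=t_j\alpha,\qquad (y-y_j)\alpha=-t_j\beta
\end{equation}
in $\{|x|<2\}\times\{|y|<2\}\times\PP^1$. Extend $L$ by $\OO_{\PP^1}(1)$, setting
$\alpha=\sqrt{dx}$ on the first annulus and $\beta=\sqrt{dy}$ on the second. For
$t_j=0$, the curve (\ref{neck}) consists of the two discs and a line joining the
points $x_j$ and $y_j$. For $t_j\neq0$ it is the annulus
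$(x-x_j)(y-y_j)=-t_j^2$. On it $dy=(\beta/\alpha)^2dx$, so $\alpha^2\mapsto dx$,
$\beta^2\mapsto dy$ identifies $\OO(2)$ with the canonical bundle. In the charts
$\alpha=1$ and $\beta=1$, (\ref{neck}) is the standard smoothing of a node.

We obtain a family $\pi:\mathcal X\to T$ with a line bundle $\mathcal L$. Its
fibre $(X_\tau,L_\tau)$ is $(X,L_X)$ for $\tau=0$, and over the open set where all
$t_j\neq0$ it is a family of smooth spin curves of genus $g(C)+\delta$.

\smallskip
\emph{Step 2: the equations.} By Riemann--Roch and the choice of $D$, we have
$H^0(L_X(D))=H^0(L(D))=V$ and $H^1(L_X(D))=0$. After shrinking $T$, the sheaf
$\pi_*\mathcal L(D)$ is therefore free of rank $r+1$ and commutes with base
change. To a section of $L_\tau(D)$ associate the constant terms of its Laurent
expansions at $d_0,\dots,d_r$. This map $H^0(L_\tau(D))\to\CC^{r+1}$ is bijective
for $\tau=0$, hence we may assume that it is so for all $\tau$. Every $f\in V$
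thus determines a section $f_\tau\in H^0(L_\tau(D))$ with constant terms $f(d_k)$,
which depends holomorphically on $\tau$. For $f,h\in V$ define
$$M_\tau(f,h):=\sum_k\Res_{d_k}(f_\tau h).$$
If $f_\tau=\rho_k/x+f(d_k)+\cdots$ at $d_k$, then
$M_\tau(f,h)=\sum_k\rho_kh(d_k)$. The values $h(d_k)$ are arbitrary, so
\begin{equation}\label{zero}
M_\tau=0\iff\text{no $f_\tau$ has a pole}\iff h^0(L_\tau)=r+1.
\end{equation}
Moreover $M_\tau(f,h)+M_\tau(h,f)=\sum_k\Res_{d_k}(f_\tau h_\tau)$. This vanishes
by the residue theorem when $X_\tau$ is smooth, and by continuity for all $\tau$.
Hence $M$ is a holomorphic map $T\to(\wedge^2V)^\vee$.

\smallskip
\emph{Step 3: the linear part.} We claim that, up to terms of order at least two
in $(u,t)$, the map $M$ equals
\begin{equation}\label{lambda}
\Lambda(u,t,v):\ \kappa\mapsto
\sum_iu_i\,\Psi_L(\kappa)(w_i)+\sum_jt_j\,\kappa(x_j,y_j).
\end{equation}
For $u=t=0$ we have $f_\tau=f$ on $C$, so $M_\tau=0$. Fix $v$, let just one of the
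$u_i,t_j$ vary, and denote by a dot the derivative at $0$. Then
$\dot M(f,h)=\sum_k\Res_{d_k}(\dot fh)$. We show that $\dot f$ extends to a
meromorphic section of $L$ on $C$, and apply the residue theorem to $\dot fh$.

Suppose that $u_i$ varies. On the domain glued in at $w_i$ we have
$f_\tau=F(\zeta,u_i)\sqrt{d\zeta}$, with $F$ holomorphic and $F(x,0)=f(x)$.
Therefore
$$\dot f=\frac{2f'}{x}-\frac{f}{x^2}+\text{(holomorphic)}$$
near $w_i$, and $\dot f$ has no other pole outside $D$. It follows that
$$\dot M(f,h)=-\Res_{w_i}(\dot fh)=\big((fh)'-2f'h\big)(w_i)
=\Psi_L(f\wedge h)(w_i).$$

Suppose that $t_j$ varies. On the curve (\ref{neck}) write
$$f_\tau=\sum_{n\in\mathbb Z}F_n(x-x_j)^n\,\alpha
=\sum_{n\in\mathbb Z}G_n(y-y_j)^n\,\beta.$$
The coefficients are holomorphic in $t_j$, and $F_0=f(x_j)$, $G_0=f(y_j)$ at
$t_j=0$. Comparing the two expansions by means of (\ref{neck}) gives
$$F_{-n-1}=(-1)^nt_j^{2n+1}G_n,\qquad G_{-n-1}=-(-1)^nt_j^{2n+1}F_n
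\qquad(n\geq0).$$
Hence the only principal parts of $\dot f$ outside $D$ are $f(y_j)/(x-x_j)$ and
$-f(x_j)/(y-y_j)$, and
$$\dot M(f,h)=f(x_j)h(y_j)-f(y_j)h(x_j)=(f\wedge h)(x_j,y_j).$$
This proves the claim.

\smallskip
\emph{Step 4: solving the equations.} Formula (\ref{lambda}) makes sense for all
$(u,t)\in\CC^{m+\delta}$. By the choice of the $w_i$, the functionals
$\kappa\mapsto\Psi_L(\kappa)(w_i)$ span the annihilator of $\ker\Psi_L$. So by
$(a)$ there is $u^0\in\CC^m$ with $\Lambda(u^0,c,0)=0$, where $c=(c_j)$.

The map $\Lambda$ is a submersion at $(u^0,c,0)$. Indeed, let $\kappa\in\wedge^2V$
annihilate the image of its differential. The derivatives in $u$ give
$\kappa\in\ker\Psi_L$, those in $t$ give $\kappa(p_j,q_j)=0$, and those in $v$ give
$c_j\,\partial_x\kappa(p_j,q_j)=c_j\,\partial_y\kappa(p_j,q_j)=0$. Since
$c_j\neq0$, condition $(b)$ forces $\kappa=0$.

By Step 3, the map
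$(\varepsilon,u,t,v)\mapsto\varepsilon^{-1}M_{(\varepsilon u,\varepsilon t,v)}$ is
holomorphic near $(0,u^0,c,0)$ and equals $\Lambda$ for $\varepsilon=0$. The
implicit function theorem yields a holomorphic arc
$$\tau(\varepsilon)=\big(\varepsilon u(\varepsilon),\varepsilon t(\varepsilon),
v(\varepsilon)\big),\qquad \big(u(0),t(0),v(0)\big)=(u^0,c,0),$$
along which $M$ vanishes, and such that $M$ is a submersion at $\tau(\varepsilon)$
for small $\varepsilon\neq0$. Fix such an $\varepsilon$, and call
$(\Gamma,L_\Gamma)$ the fibre over $\tau(\varepsilon)$. It is a smooth spin curve
because all $c_j\neq0$, and $h^0(L_\Gamma)=r+1$ by (\ref{zero}).

Finally, take a tangent vector to $T$ at $\tau(\varepsilon)$ whose
Kodaira--Spencer class annihilates $\im\Psi_{L_\Gamma}$. By Theorem \ref{hn}
$(ii)$, a basis of $H^0(L_\Gamma)$ extends to the corresponding first order
deformation. By Nakayama's lemma the extensions generate the sections of
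$\mathcal L(D)$ on that deformation. Thus the $f_\tau$ acquire no pole to first
order, and the vector lies in $\ker dM$. Consequently
$\rk\Psi_{L_\Gamma}\geq\rk dM=\binom{r+1}{2}$, and $\Psi_{L_\Gamma}$ is injective.

The pull-back of $(\mathcal X,\mathcal L)$ to the arc is the required family. The
last assertion of the lemma holds because $h^0$ is constant on its fibres.
\end{proof}

\section{The main result}

We apply Lemma \ref{smoothing} twice: to a hyperelliptic curve, in order to reach
the genus $g_0(r)$, and with a single handle, in order to raise the genus.

\begin{prop}\label{start}
For every $r\geq3$ there is a spin curve $(\Gamma,L_\Gamma)$ of genus $g_0(r)$
which satisfies $(*)_r$ and has $L_\Gamma$ very ample.
\end{prop}

\begin{proof}
Let $Z=A\times B=\{z_1,\dots,z_\delta\}$, $\delta=ab$, be a grid as in Lemma
\ref{grid}. To $z_j=(\lambda,\mu)$ associate the two roots of
$x^2-\lambda x+\mu$. For general $A$ and $B$ these $2\delta$ numbers are distinct,
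because the discriminants $\lambda^2-4\mu$ and the resultants
$(\mu-\mu')^2+(\lambda-\lambda')(\lambda\mu'-\lambda'\mu)$ are nonzero polynomials
in the elements of $A$ and $B$. Take a double cover $\varphi:C\to\PP^1$ of genus
$2r+1$ which is unramified over these numbers, and choose $p_j,q_j\in C$ over the
two roots associated to $z_j$.

Since $\omega_C=\varphi^*\OO(2r)$ and $\varphi_*\OO_C=\OO\oplus\OO(-2r-2)$, the
bundle $L:=\varphi^*\OO(r)$ is a theta characteristic, and $V$ is the space of
polynomials in $x$ of degree at most $r$. An element of $\wedge^2V$ is then a
skew-symmetric polynomial $\kappa(x,y)$ of degree at most $r$ in each variable. It
lies in $\ker\Psi_L$ exactly when it is divisible by $(x-y)^2$, and hence, by
skew-symmetry, by $(x-y)^3$. The quotient is symmetric, so
$$\ker\Psi_L=\left\{(x-y)^3P(x+y,xy)\ :\ \deg P\leq r-3\right\}.$$
Near $(p_j,q_j)$ the function $x-y$ is a unit, and $(x+y,xy)$ is a system of local
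coordinates taking the value $z_j$ at that point. Therefore $(a)$ and $(b)$ of
Lemma \ref{smoothing} are $(i)$ and $(ii)$ of Lemma \ref{grid}. We conclude that
$(X,L_X)$ deforms to spin curves $(\Gamma,L_\Gamma)$ of genus $2r+1+ab=g_0(r)$
satisfying $(*)_r$.

To prove very ampleness, consider the multiplication map
$\mathrm{Sym}^2V\to H^0(L_X^2)$. A symmetric polynomial $Q(x,y)$ is sent to the
section which equals $Q(x,x)$ on $C$ and
$$Q(p_j,p_j)\alpha^2+2Q(p_j,q_j)\alpha\beta+Q(q_j,q_j)\beta^2$$
on $R_j$. The restrictions to $C$ span a space of dimension $2r+1$. The
polynomials $Q=(x-y)^2P(x+y,xy)$ with $\deg P\leq r-2$ give zero on $C$ and, by
Lemma \ref{grid} $(iii)$, arbitrary multiples of $\alpha\beta$ on the $\delta$
lines. So the map has rank at least $2r+1+\delta=g_0(r)$. By semicontinuity,
$$\mathrm{Sym}^2H^0(L_\Gamma)\to H^0(\omega_\Gamma)$$
is surjective for $\Gamma$ close to $X$.

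On a hyperelliptic curve, a complete special series of dimension $r$ is $rg^1_2$
plus base points (see \cite[Chapter I, \S2]{ACGH}), so the products of its
sections span only $2r+1<g_0(r)$ dimensions. Hence $\Gamma$ is not hyperelliptic,
and $\omega_\Gamma$ is very ample. If a subscheme of length two imposed at most
one condition on $H^0(L_\Gamma)$, it would impose at most one on the products,
that is, on $H^0(\omega_\Gamma)$. Thus $L_\Gamma$ is very ample.
\end{proof}

The next statement is a variant of \cite[Proposition 2.4 and Remark 2.5]{FA},
where an elliptic tail is used in place of a handle.

\begin{prop}\label{raise}
Let $r\geq2$ and let $(C,L)$ be a spin curve of genus $g$ satisfying $(*)_r$. Then
there is a spin curve $(\Gamma,L_\Gamma)$ of genus $g+1$ satisfying $(*)_r$. If
$r\geq3$ and $L$ is very ample, then $L_\Gamma$ can be taken very ample.
\end{prop}

\begin{proof}
Apply Lemma \ref{smoothing} to a single pair $p\neq q$. Conditions $(a)$ and $(b)$
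hold trivially, as $\ker\Psi_L=0$.

Suppose that $L$ embeds $C$ in $\PP^r$, $r\geq3$. A general hyperplane section is
reduced and contains no three collinear points, by the general position theorem
\cite[Chapter III, \S1]{ACGH}. Choose $p$ and $q$ in such a section. The line
$\ell$ through them meets $C$ in the reduced scheme $\{p,q\}$, so $|L_X|$ maps $X$
isomorphically onto $C\cup\ell$. The sections of $L_X$ extend to the family, and
being a closed embedding is an open condition. Hence $L_\Gamma$ is very ample for
$\Gamma$ close to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r\geq3$. By Propositions \ref{start} and \ref{raise}, in every genus
$g\geq g_0(r)$ there is a spin curve satisfying $(*)_r$ with $L$ very ample. By
Corollary \ref{criterion} it lies on a component of $\Sg^r_g$ of codimension
$\binom{r+1}{2}$. The points of this component where $h^0(L)=r+1$ and $L$ is very
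ample form an open set, which is nonempty.

Let $r=2$, so that $g_0(2)=5$. If $h^0(L)=3$, every nonzero element of $\wedge^2V$
has the form $f\wedge h$ with $h/f$ nonconstant, so $\Psi_L$ is injective. Thus
$(*)_2$ holds for a hyperelliptic curve of genus $5$ with $L=2g^1_2$, and we
conclude by Proposition \ref{raise} and Corollary \ref{criterion}. In genus $6$ we
may use instead a smooth plane quintic with its very ample theta characteristic
$\OO_C(1)$.
\end{proof}

\begin{oss}\label{plane}
The restriction in the last sentence of Theorem \ref{main} is necessary. At the
general point of a component of $\Sg^2_g$ one has $h^0(L)=3$. Otherwise
$h^0(L)\geq5$ along the component; five sections with distinct orders of vanishing
$n_1,\dots,n_5$ at a point give elements of $\im\Psi_L$ of orders $n_i+n_k-1$,
$i<k$, so $\rk\Psi_L\geq7$, and the two parts of Theorem \ref{hn} contradict each
other. If $L$ is very ample at such a point, $C$ is therefore a smooth plane curve
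of degree $g-1$. Then $g=\binom{g-2}{2}$, which gives $g=6$.
\end{oss}

\begin{oss}
The bound $g_0(r)$ is not optimal for all $r$. For $r=7,8,11$ it equals
$27,32,53$, whereas the examples in \cite[Section 3]{FA} have genus $25,29,43$.
Since Lemma \ref{smoothing} does not require $C$ to be hyperelliptic, one may ask
whether other starting curves lead to a bound with leading coefficient smaller
than $\frac14$.
\end{oss}

\end{document}
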